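\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PL}{\mathbb{CP}^{1}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title[Two symplectic sums and exotic $4$-manifolds]
{Two symplectic sums and exotic $4$-manifolds with nonnegative signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Akhmedov, Sakall{\i} and Yeung on exotic $4$-manifolds of signature $s=0,1,2$: for every $n\geq 9$, the manifold $(2n-1)\CP\#(2n-1-s)\CPb$ has infinitely many irreducible symplectic and infinitely many irreducible non-symplectic smooth structures. We sum a $25$-fold branched cover of a del Pezzo surface with blow-ups of two torus bundles. The fundamental group is controlled by a triangle group and by linear algebra modulo $5$. Neither a computer calculation nor a previously known exotic manifold is used.
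\end{abstract}

\maketitle

\section{Introduction}

This article concerns the geography of simply connected nonspin symplectic $4$-manifolds. The region of negative signature was treated in \cite{ABBKP, AP2}, and successively smaller examples of nonnegative signature were found in \cite{AP3, AHP, AS, ASY}. Our purpose is to give a simpler proof of the two main theorems of Akhmedov, Sakall{\i} and Yeung \cite{ASY}.

We write $e$ for the Euler characteristic, $\sigma$ for the signature, and $\chi=(e+\sigma)/4$. Homology is integral unless stated otherwise. A $4$-manifold is \emph{irreducible} if in each of its decompositions as a connected sum of two manifolds one summand is a homotopy sphere.

\begin{theo}\label{thm:main1}
For each integer $n\geq 9$, there are infinitely many irreducible symplectic and infinitely many irreducible non-symplectic $4$-manifolds, pairwise non-diffeomorphic, which are homeomorphic but not diffeomorphic to $(2n-1)\CP\#(2n-1)\CPb$.
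\end{theo}

\begin{theo}\label{thm:main2}
For each integer $n\geq 9$, the same conclusion holds for
\begin{itemize}
\item[(i)] $(2n-1)\CP\#(2n-2)\CPb$,
\item[(ii)] $(2n-1)\CP\#(2n-3)\CPb$.
\end{itemize}
\end{theo}

These are Theorems 1 and 2 of \cite{ASY}, except that (ii) is stated there for $n\geq 10$. The proof in \cite{ASY} rests on the Cartwright--Steger surface, a Magma calculation in its arithmetic fundamental group, and the small exotic manifolds of \cite{AP2}. In signature zero there are now other proofs, which reach smaller $n$. Baykur and Hamada \cite{BH} build Lefschetz fibrations from factorizations in mapping class groups. Baykur \cite{Bay} obtains all $n\geq 2$ through a calculation with based loops after nine torus surgeries on a sum of $\Sigma_2\times\Sigma_2$ and $\T^4$; see also \cite{APY, Pen}. We do not recover those smaller examples. What we gain is one argument for all three signatures, in which the only group presentation is that of the $(5,5,5)$ triangle group.

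Here is the idea. We take a complex surface $S$ with $\sigma=\chi=5$, of the kind studied in \cite{Hir, Ish, BC}. It fibers over $\PL$ with three fibers of multiplicity five. Smoothing one reduced multiple fiber gives a surface $G$, of genus only four, which carries the fundamental group of a general fiber. A sum along $G$ with a blown-up $4$-torus makes that group abelian, and a gluing in general position kills its homology. The base contributes one more $\Z/5$, which is removed by a sum along a curve of genus two.

The closest earlier construction is that of Akhmedov and Sakall{\i} \cite{AS}, who use surfaces from the same family, a surface of genus six in them, and exotic summands to reach $n\geq 12$ in signature zero. Blow-ups of $\T^4$ were used to impose commutation relations in \cite{AP2, BK}. Sums with $\T^4\#\CPb$ along a genus two surface of square $-1$ appear in \cite{ASY, APSY}, and our genus two sum is a variant of these. The final steps, raising $n$ and passing to infinite families, are the customary ones \cite{AHP, AS}. Our contribution is the use of the multiple fiber together with Lemmas~\ref{lem:index} and~\ref{lem:twist}.

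Section~\ref{sec:surface} describes $S$. Section~\ref{sec:blocks} states the standard results that we quote and constructs the two other summands. The theorems are proved in Section~\ref{sec:exotic}.

\section{A complex surface on the Bogomolov--Miyaoka--Yau line}\label{sec:surface}

\subsection{Construction of a surface with $K^2=45$ and $\chi=5$}

Let $Y$ be the blow-up of $\PL\times\PL$ at the three points $(p,p)$, $p\in\{0,1,\infty\}$. This is the del Pezzo surface of degree five, so $-K_Y$ is ample, $K_Y^2=5$ and $e(Y)=7$. Let $E_p$ be the exceptional curves, and let $A_p$, $B_p$ and $D$ be the proper transforms of $\{p\}\times\PL$, $\PL\times\{p\}$ and the diagonal. These ten rational curves have square $-1$, and their union $L$ represents $-2K_Y$. They cross at fifteen points, three on each curve: $E_p$ meets $A_p$, $B_p$ and $D$, and $A_p$ meets $B_q$ for $q\neq p$.

The group $H_1(Y\setminus L)$ is generated by the meridians $\alpha_p,\beta_p,\varepsilon_p,\delta$ of $A_p,B_p,E_p,D$. Intersecting $L$ with a basis of $H_2(Y)$ gives the defining relations
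\[
\alpha_0+\alpha_1+\alpha_\infty+\delta=0,\qquad
\beta_0+\beta_1+\beta_\infty+\delta=0,\qquad
\varepsilon_p=\alpha_p+\beta_p+\delta .
\]
Thus we may define $\varphi\colon H_1(Y\setminus L)\to(\Z/5)^2$ by $\varphi(\delta)=(1,0)$ and
\begin{equation}\label{eq:phi}
\begin{array}{c|ccc}
p&\varphi(\alpha_p)&\varphi(\beta_p)&\varphi(\varepsilon_p)\\ \hline
0&(1,0)&(4,1)&(1,1)\\
1&(0,1)&(3,1)&(4,2)\\
\infty&(3,4)&(2,3)&(1,2)
\end{array}
\end{equation}
Let $\pi\colon S\to Y$ be the associated branched cover of degree $25$. We denote the reduced preimage of a component $R$ of $L$ by $\widetilde R$. It is fixed pointwise by the deck transformation assigned to the meridian of $R$.

\begin{lemm}\label{lem:S}
The surface $S$ is smooth, has $e(S)=15$ and $\sigma(S)=5$, and carries a K\"ahler form for which it is symplectically minimal. Each $\widetilde R$ is a smooth connected curve of genus two, and $\widetilde R\to R$ is a cyclic cover of degree five, totally ramified over the three crossings. The ten curves $\widetilde R$ meet transversally and have the same intersection matrix as the curves $R$.
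\end{lemm}

\begin{proof}
By \eqref{eq:phi}, the two meridians at each crossing map to a basis of $(\Z/5)^2$. So the crossing has a single preimage, near which $\pi$ is $(z,w)\mapsto(z^5,w^5)$. Hence $S$ is smooth and $\widetilde R\to R$ is as described. The genus follows from the Riemann--Hurwitz formula, and the intersection numbers from $\pi^*R=5\widetilde R$.

Since $e(Y\setminus L)=7-(20-15)=2$, we have $e(S)=25\cdot2+5\cdot10\cdot(-1)+15=15$. The class $K_S=\pi^*(K_Y+\frac45L)=-\frac35\pi^*K_Y$ is ample and has square $45$, so $\sigma(S)=(45-30)/3=5$. Take a K\"ahler form in the class $K_S$. By adjunction a symplectic sphere of square $-1$ would have area $-1$, so there is none.
\end{proof}

\subsection{The multiple fibers}

Let $f\colon S\to\PL$ be induced by the first projection, and put
\[
C=\widetilde D,\qquad F_p=\widetilde A_p\cup\widetilde E_p .
\]
The fiber of $f$ over $p\in\{0,1,\infty\}$ is $5F_p$. Elsewhere $f$ is a smooth fiber bundle. Its fiber is connected because $\varphi(\delta)$ and $\varphi(\beta_0)$ generate $(\Z/5)^2$. Set
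\[
\Delta=\langle \gamma_0,\gamma_1,\gamma_\infty\mid \gamma_0^5=\gamma_1^5=\gamma_\infty^5=\gamma_0\gamma_1\gamma_\infty=1\rangle .
\]
Note that $\langle\gamma_1\rangle\cong\Z/5$ injects into $H_1(\Delta)=(\Z/5)^2$, and that the quotient of $\Delta$ by the normal closure of $\gamma_1$ is $\Z/5$. The first two parts of the next lemma are instances of standard facts about fibrations; see \cite{Xiao} and \cite[Section 2.3]{AS}.

\begin{lemm}\label{lem:fibration}
Let $V\subset\pi_1(S)$ be the image of the fundamental group of a smooth fiber.
\begin{itemize}
\item[(i)] $V$ is normal, and $\pi_1(S)/V=\Delta$.
\item[(ii)] Up to conjugacy, the image of $\pi_1(F_p)$ in $\pi_1(S)$ is the full preimage of $\langle\gamma_p\rangle$. In particular it contains $V$.
\item[(iii)] For each $p$, the map $H_1(F_p)\oplus H_1(C)\to H_1(S)$ is onto.
\end{itemize}
\end{lemm}

\begin{proof}
Remove the three fibers $F_p$. In the remaining bundle the fiber group is normal, with quotient $\pi_1(\PL\setminus\{0,1,\infty\})$. Restoring $F_p$ kills the meridians of its components, which project to conjugates of the fifth power of a loop $\gamma_p$ around $p$. This proves (i). The preimage of a small disk about $p$ deformation retracts to $F_p$, and its fundamental group is generated by a smooth fiber and a lift of $\gamma_p$. This proves (ii).

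Finally, $f|_C$ is a cyclic cover of degree five, totally ramified over $0,1,\infty$. So $\pi_1(C)$ maps onto a normal subgroup of index five in $\Delta$ which does not contain $\gamma_p$. This subgroup and $\gamma_p$ generate $\Delta$, and (iii) follows from (ii).
\end{proof}

\begin{lemm}\label{lem:index}
The index of the kernel of $H_1(F_1)\to H_1(S)$ divides $5^4$.
\end{lemm}

\begin{proof}
Let $g$ and $h$ be the deck transformations $(1,0)$ and $(1,1)$. Then $g$ fixes $C$ and $\widetilde A_0$ pointwise, and $h$ fixes $\widetilde E_0$ pointwise. Since $g$ and $h$ commute, Lemma~\ref{lem:fibration}(iii) with $p=0$ shows that
\[
\Phi=(g_*-1)(h_*-1)
\]
vanishes on $H_1(S)$. So the kernel in question contains $\Phi(H_1(F_1))$.

Neither $g$ nor $h$ is a multiple of $\varphi(\alpha_1)=(0,1)$ or of $\varphi(\varepsilon_1)=(4,2)$. Hence each of them acts on each component of $F_1$ with order five and with quotient a sphere. Its action on the first homology $\Z^4$ of that component has no nonzero fixed vector. The characteristic polynomial is therefore $1+t+t^2+t^3+t^4$, whose value at $1$ is $5$. Thus $\Phi$ has determinant $5^4$ on $H_1(F_1)=H_1(\widetilde A_1)\oplus H_1(\widetilde E_1)$.
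\end{proof}

Let $G\subset S$ be obtained by symplectically smoothing the node of $F_1$. It has genus four and square zero, and it meets $C$ once, transversally and positively. Collapsing the separating vanishing cycle gives a map $G\to F_1$ which is onto on $\pi_1$, is bijective on $H_1$, and is homotopic in $S$ to the inclusion. Therefore \emph{Lemmas~\ref{lem:fibration} and~\ref{lem:index} hold with $G$ in place of $F_1$}.

\section{Symplectic sums and two building blocks}\label{sec:blocks}

\subsection{Symplectic sum, Luttinger surgery and knot surgery}\label{sec:tools}

Let $\Sigma\subset X$ and $\Sigma'\subset X'$ be connected symplectic surfaces of the same genus $g\geq1$ and of opposite squares in closed symplectic $4$-manifolds. After rescaling one form, any isotopy class of orientation preserving diffeomorphisms $\Sigma\to\Sigma'$ can be used to form a symplectic sum $X\#_{\Sigma=\Sigma'}X'$. The forms are unchanged away from the gluing region. The sum has Euler characteristic $e(X)+e(X')+4g-4$ and signature $\sigma(X)+\sigma(X')$. If symplectic surfaces $J\subset X$ and $J'\subset X'$ meet $\Sigma$ and $\Sigma'$ once, transversally and positively, they can be joined to a symplectic surface $J\#J'$ in the sum, of square $J^2+J'^2$. Also, disjoint Lagrangian tori with linearly independent real homology classes become symplectic after a small perturbation of the form. These facts are due to Gompf \cite{Gompf}.

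By Usher's theorem \cite{Usher}, the sum is minimal provided that neither $X\setminus\Sigma$ nor $X'\setminus\Sigma'$ contains a symplectic sphere of square $-1$, and neither summand is an $S^2$-bundle with the given surface as a section. All our summands have $e>0$, so the second condition will be automatic. Minimality depends only on the oriented smooth manifold \cite{Li}.

Luttinger surgery on a Lagrangian torus along a nonseparating simple curve $\lambda$ reglues a neighborhood of the torus so that $\mu\lambda'$ bounds a disk. Here $\mu$ is the meridian and $\lambda'$ is the Lagrangian push-off of $\lambda$. The result is symplectic, with the same form outside the neighborhood and the same $e$ and $\sigma$ \cite{ADK}. It is minimal if the original manifold is \cite{HL}.

The infinite families come from Fintushel--Stern knot surgery \cite{FS}, in the following form.

\begin{theo}[{\cite{AP3, AHP}; see \cite[Theorem 3.7]{AS}}]\label{thm:knot}
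Suppose that a closed simply connected minimal symplectic $4$-manifold $X$ with $b_2^+>1$ contains a symplectic torus of square zero with simply connected complement. Then the homeomorphism type of $X$ contains infinitely many pairwise non-diffeomorphic irreducible symplectic manifolds, and infinitely many pairwise non-diffeomorphic irreducible non-symplectic manifolds.
\end{theo}

We need two elementary lemmas about gluing.

\begin{lemm}\label{lem:pushout}
If a sphere in $X'$ meets $\Sigma'$ transversally in one point, then $\pi_1(X\#_{\Sigma=\Sigma'}X')$ is the pushout of $\pi_1(X)\leftarrow\pi_1(\Sigma)\to\pi_1(X')$. The manifolds $X$ and $X'$ need not be compact.
\end{lemm}

\begin{proof}
Apply van Kampen's theorem to the two exteriors and their common boundary. The punctured sphere kills the meridian, so we may divide all three groups by its normal closure without changing the pushout. The three quotients are $\pi_1(X)$, $\pi_1(X')$ and $\pi_1(\Sigma)$.
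\end{proof}

\begin{lemm}\label{lem:twist}
Let $\Sigma$ be a closed oriented surface of genus four. Let $K\subset H_1(\Sigma)$ be a subgroup of index dividing $5^4$, and let $K'\subset H_1(\Sigma)$ be a direct summand of rank four. Then $K+\psi_*K'=H_1(\Sigma)$ for some orientation preserving diffeomorphism $\psi$ of $\Sigma$.
\end{lemm}

\begin{proof}
As $H_1(\Sigma)/K$ is a finite $5$-group, it suffices to obtain equality modulo $5$. Let $U$ and $U'$ be the images of $K$ and $\psi_*K'$ in the eight-dimensional space $H=H_1(\Sigma;\Z/5)$. Both have dimension at least four. Choose $\psi$ to maximize $\dim(U+U')$, and suppose that $U+U'\neq H$. Then there is a nonzero $u\in U\cap U'$. Since $H$ is not a union of two proper subspaces, there is $v\notin U+U'$ with intersection number $u\cdot v\neq0$.

Lift $v$ to a primitive integral class and represent it by a simple closed curve. A Dehn twist about this curve acts on $H$ by $t(x)=x+(x\cdot v)v$. Now $U+t(U')$ contains $t(u)-u$, hence $v$, and hence $U'$. It is therefore larger than $U+U'$, a contradiction.
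\end{proof}

\subsection{A genus two surface in a blown-up torus bundle}

\begin{lemm}\label{lem:W}
There is a one-point blow-up $W$ of a closed aspherical symplectic $4$-manifold, with $e(W)=1$ and $\sigma(W)=-1$, containing a symplectic genus two surface $C_W$ of square $1$ and a Lagrangian torus $T$, such that:
\begin{itemize}
\item[(i)] the exceptional sphere meets $C_W$ once, transversally and positively, and $T$ misses both;
\item[(ii)] $\pi_1(C_W)\to\pi_1(W\setminus T)$ is onto;
\item[(iii)] some nonseparating simple closed curve $a\subset C_W$ is null-homologous in $W\setminus T$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $M$ be the quotient of $(\R/\Z)^2\times\R$ by $(x,y,t+1)\sim(x+y,y,t)$. Then $N=M\times\R/\Z$, with last coordinate $\theta$ and form $dx\wedge dy+dt\wedge d\theta$, is the Kodaira--Thurston manifold \cite{Th}. It is aspherical and has $e=\sigma=0$. The symplectic tori $\{t=\theta=0\}$ and $\{x=y=0\}$ have square zero and meet once. Smooth their union and blow up a point of the resulting surface to obtain $C_W\subset W$. Let $k\subset M$ be the circle $\{x=t=\frac12\}$, and put $T=k\times\R/\Z$. This torus is Lagrangian, and (i) holds.

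We have $N\setminus T=(M\setminus k)\times\R/\Z$. The manifold $M\setminus k$ is obtained from $(\R/\Z)^2\times(-\frac12,\frac12)$ by joining its ends along the annulus $\{t=\frac12,\ x\neq\frac12\}$. So $\pi_1(M\setminus k)$ is generated by the $x$-circle $a$, the $y$-circle $b$, and the circle $\{x=y=0\}$, which crosses the annulus once. This gives (ii). The core $y\mapsto(0,y,\frac12)$ of the annulus is also the curve $y\mapsto(y,y,-\frac12)$. Hence $[b]=[a]+[b]$ in $H_1(M\setminus k)$, which gives (iii).
\end{proof}

\subsection{Genus four surfaces in blow-ups of $\T^4$}

\begin{lemm}\label{lem:Z}
For $s=0,1,2$, the manifold $Z_s=\T^4\#(4-s)\CPb$ contains a symplectic genus four surface $G_s$ of square $1$ such that $\pi_1(G_s)\to\pi_1(Z_s)=\Z^4$ is onto. Each of the $4-s$ exceptional spheres has positive intersection number with $G_s$, and one of them meets $G_s$ transversally in a single point.
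\end{lemm}

\begin{proof}
Let $\tau=(1+\sqrt{-7})/2$, so that $|\tau|^2=|1+\tau^2|^2=2$. Write $\T^4=(\mathbb{C}/\Z[\tau])^2$ with coordinates $z,w$, and fix distinct nonzero points $u,v\in\mathbb{C}/\Z[\tau]$. Consider the following ordered lists of elliptic curves, each of square zero:
\[
\begin{array}{c|llll}
s=0& w=0,& z=u,& w=u,& z=0\\
s=1& w=0,& w=z+v,& z=0,& w=u\\
s=2& w=0,& w=\tau z,& z=-\tau w,& z=0
\end{array}
\]
Blow up the points where non-consecutive curves meet. For $s=0$ this is the double point $(0,0)$. For $s=1$ these are the double points $(0,0)$ and $(u-v,u)$. For $s=2$ it is the quadruple point $(0,0)$. In this last case consecutive curves meet at exactly one further point, since multiplication by $\tau$ and by $1+\tau^2$ has degree two.

In each case the proper transforms form a chain of four tori with three nodes. The square of the chain is $4$, $2$, $2$ for $s=0,1,2$, respectively. Blow up $3$, $1$, $1$ smooth points of the chain, choose a K\"ahler form, and smooth the three nodes symplectically. This gives $G_s\subset Z_s$. The tori $w=0$ and $z=0$ already generate $\pi_1(\T^4)$.
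\end{proof}

Theorem~\ref{thm:main1} needs only the first row, which consists of two horizontal and two vertical tori.

\section{Construction of exotic $4$-manifolds with nonnegative signatures}\label{sec:exotic}

\begin{defi}
A pair $(X,T)$ is \emph{admissible} if $X$ is a closed minimal symplectic $4$-manifold, $T\subset X$ is a symplectic torus of square zero, and $X\setminus T$ is simply connected and contains a closed oriented surface of odd square.
\end{defi}

Fix $s\in\{0,1,2\}$. We construct admissible pairs with $(\sigma,\chi)=(s,n)$ for all $n\geq9$.

\subsection{Symplectic manifolds with $(\sigma,\chi)=(s,9)$}

Let $\rho\colon\pi_1(S)\to\Delta\to\Z/5$ be the epimorphism obtained by killing $\gamma_1$. It vanishes on $\pi_1(G)$, so by Lemma~\ref{lem:fibration}(iii) it does not vanish on $\pi_1(C)$. Thus $\rho(\ell)\neq0$ for one of the four standard nonseparating simple closed curves $\ell\subset C$. Identify $C$ with $C_W$ so that $\ell$ corresponds to the curve $a$ of Lemma~\ref{lem:W}, and form
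\[
S'=S\#_{C=C_W}W .
\]
In this sum $G$ joins the exceptional sphere of $W$ to form a symplectic genus four surface $G'$ of square $-1$, disjoint from $T$. We identify $G'$ with $G$; the two differ only in a disk.

Let $K$ and $K'$ be the kernels of $H_1(G)\to H_1(S)$ and $H_1(G_s)\to H_1(Z_s)$. By Lemmas~\ref{lem:index}, \ref{lem:twist} and~\ref{lem:Z}, we can identify $G$ with $G_s$ so that
\begin{equation}\label{eq:span}
K+K'=H_1(G).
\end{equation}
With this identification, form
\[
X_s=S'\#_{G'=G_s}Z_s .
\]

\begin{lemm}\label{lem:invariants}
The symplectic manifold $X_s$ is minimal, with $e(X_s)=36-s$ and $\sigma(X_s)=s$.
\end{lemm}

\begin{proof}
We have $e=15+1+(4-s)+4+12$ and $\sigma=5-1-(4-s)$. In a blow-up of an aspherical manifold, the class of a sphere vanishes under the blow-down map. So a sphere of square $-1$ is homologous, up to sign, to one of the exceptional spheres. By Lemmas~\ref{lem:W} and~\ref{lem:Z}, no such sphere lies in $W\setminus C_W$ or in $Z_s\setminus G_s$. Since $S$ is minimal, Usher's theorem shows that $S'$, and then $X_s$, is minimal.
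\end{proof}

\begin{prop}\label{prop:base}
The complement $X_s\setminus T$ is simply connected. After a perturbation of the symplectic form, $(X_s,T)$ is admissible.
\end{prop}

\begin{proof}
Put $Q=\pi_1(X_s\setminus T)$. Apply Lemma~\ref{lem:pushout} to both sums, with $T$ removed. Since $\pi_1(C_W)\to\pi_1(W\setminus T)$ and $\pi_1(G_s)\to\pi_1(Z_s)$ are onto, we obtain an epimorphism $\pi_1(S)\to Q$. The induced map $\pi_1(C)\to Q$ factors through $\pi_1(W\setminus T)$, and the induced map $\pi_1(G)\to Q$ factors through $\pi_1(Z_s)=H_1(G)/K'$. Therefore:
\begin{itemize}
\item[(a)] the curve $\ell$ is trivial in every abelian quotient of $Q$;
\item[(b)] the image of $\pi_1(G)$ in $Q$ is abelian, and every loop in $G$ whose homology class lies in $K'$ is trivial in $Q$.
\end{itemize}

Let $\overline Q$ be the quotient of $Q$ by the image of $V$. It is a quotient of $\Delta$, and we claim that it is trivial. By Lemma~\ref{lem:fibration}(ii), with a suitable base path, $\pi_1(G)$ maps onto $\langle\gamma_1\rangle\subset\Delta$. This map factors through $H_1(G)$. It vanishes on $K$, because $\langle\gamma_1\rangle$ injects into $H_1(\Delta)$. By \eqref{eq:span}, some class in $K'$ maps to $\gamma_1$, so $\gamma_1$ is trivial in $\overline Q$ by (b). Hence $\pi_1(S)\to\overline Q$ factors through $\rho$. Thus $\overline Q$ is cyclic and generated by $\ell$, and the claim follows from (a).

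So $V$ maps onto $Q$. Since $V$ lies in the image of $\pi_1(G)$, the map $\pi_1(G)\to Q$ is onto, and $Q$ is abelian by (b). The resulting epimorphism $H_1(G)\to Q$ factors through $H_1(S)$, so it kills $K$. It kills $K'$ by (b). Now \eqref{eq:span} gives $Q=1$.

In particular the meridian of $T$ bounds in the complement, so some homology class has intersection number $1$ with $T$. Hence $[T]\neq0$ in real homology, and a perturbation makes $T$ symplectic. The curve $\widetilde A_0$ has square $-1$ and misses $C\cup G$, so it survives in $X_s\setminus T$. Minimality was shown in Lemma~\ref{lem:invariants}.
\end{proof}

\subsection{Symplectic and smooth manifolds with $(\sigma,\chi)=(s,n)$}

We raise $\chi$ by the familiar torus sum with a surgered product of genus two surfaces; compare \cite{FPS, PY, AHP}. We include a proof, which uses only free homotopy classes of loops.

\begin{prop}\label{prop:step}
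If $(X,T)$ is admissible, there is an admissible pair $(X',T')$ with $e(X')=e(X)+4$ and $\sigma(X')=\sigma(X)$.
\end{prop}

\begin{proof}
Give $\Sigma_2\times\Sigma_2$ a product symplectic form, and split each factor into two one-holed tori. Let $a_i,b_i$ and $c_j,d_j$ be the standard pairs of curves in these pieces, in the first and second factor respectively. Primes denote disjoint parallel copies. Consider the following Lagrangian tori.
\[
\begin{array}{c|c|c|c}
i&T_i&\text{dual torus}&\text{surgery curve}\\ \hline
0&a_1\times c_1&b_1''\times d_1''&\text{none}\\
1&a_2\times d_1&b_2''\times c_1''&a_2\\
2&b_2\times d_1'&a_2''\times c_1''&d_1'\\
3&b_1\times c_2&a_1''\times d_2''&c_2\\
4&b_1'\times d_2&a_1''\times c_2''&b_1'\\
5&b_2\times d_2&a_2''\times c_2''&b_2\\
6&a_2\times d_2'&b_2''\times c_2''&d_2'\\
7&b_1\times c_1'&a_1''\times d_1''&\text{none}
\end{array}
\]
Each of the four products of one-holed tori contains two of the $T_i$, and those two are disjoint. The dual torus in row $i$ meets $T_i$ transversally once and misses the other seven.

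Let $P$ be the result of the six indicated Luttinger surgeries. It is minimal, with $e=4$ and $\sigma=0$. The dual tori show that $[T_0]$ and $[T_7]$ are independent in $H_2(P;\R)$, so we may make both tori symplectic. Set $X'=X\#_{T=T_0}P$ and $T'=T_7$. Then $X'$ is minimal and has the required invariants, and the surface of odd square in $X\setminus T$ survives in $X'\setminus T'$. It remains to show that $\pi_1(X'\setminus T')=1$.

Let $\Omega$ be the complement of the eight tori $T_i$ in $\Sigma_2\times\Sigma_2$. Let $\xi$ be a new parallel copy of a standard curve in the first factor. The loop $\xi\times\{y\}$ lies in $\Omega$ unless $y$ is on the second factor of some $T_i$ whose first factor crosses $\xi$. No two of these second factors are parallel, so their union has connected complement. We can therefore move $y$ to a point $y_0$ on the splitting circle, keeping the loop in $\Omega$. As $\Sigma_2\times\{y_0\}\subset\Omega$, the free homotopy class of the loop in $\Omega$ depends only on the standard curve that $\xi$ copies. The same holds with the factors exchanged. We obtain eight classes, again called $a_i,b_i,c_j,d_j$. They are represented by the factors of the dual tori and by the Lagrangian push-offs of the factors of the $T_i$.

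These eight classes and the eight meridians normally generate $\pi_1(\Omega)$. Since $X\setminus T$ is simply connected, $\pi_1(\Omega)$ maps onto $\pi_1(X'\setminus T')$, and $a_1$, $c_1$ and the meridian of $T_0$ die there. The meridian of $T_i$ bounds the punctured dual torus, so it dies as soon as one factor of that torus does. The surgery curve then dies as well. Reading down the table, rows $1$ to $6$ kill their meridians together with $a_2,d_1,c_2,b_1,b_2,d_2$, and row $7$ kills the last meridian.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
Let $n\geq9$. Start from the pair of Proposition~\ref{prop:base} and apply Proposition~\ref{prop:step} $n-9$ times. We obtain an admissible pair $(X,T)$ with $e(X)=4n-s$ and $\sigma(X)=s$. The manifold $X$ is simply connected, and its intersection form is odd and indefinite, with $b_2^+=2n-1$ and $b_2^-=2n-1-s$. By Freedman's theorem \cite{Fr}, $X$ is homeomorphic to $(2n-1)\CP\#(2n-1-s)\CPb$. Theorem~\ref{thm:knot} supplies the two infinite families. Their members are irreducible, so none is diffeomorphic to this connected sum. The case $s=0$ is Theorem~\ref{thm:main1}, and the cases $s=1,2$ are Theorem~\ref{thm:main2}.
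\end{proof}

\end{document}
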